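\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{center}
{\large\bf Polynomial tau function, confinement of all multiplicities and exact degree growth for the general differential-difference Sawada-Kotera equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}

\begin{abstract}
For the differential-difference Sawada-Kotera equation of arbitrary order $2m$, we prove that the tau function is an irreducible differential polynomial in the initial data. We show that zeros of any multiplicities in the initial data are generically confined, and we find all confined patterns of length at most $2m+1$. There are infinitely many of them, but only one occurs in codimension one. The degrees of the iterates are computed exactly and grow quadratically, so the algebraic entropy is zero. The entropy of two modified equations vanishes as well.
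\end{abstract}

\section{Introduction}

Singularity confinement \cite{grp} asks that a singularity produced by a recurrence should disappear after finitely many steps. This alone does not imply integrability \cite{hv}. A finer indicator is the algebraic entropy \cite{bv}, the exponential growth rate of the degrees of the iterates. The two are linked by Halburd's method \cite{halburd}, which counts degrees from singularity patterns, and by its shortened form, the {\it express method} \cite{express}.

For fully discrete equations confinement has an algebraic counterpart. Tau functions are Laurent polynomials in the initial data \cite{fz}, and their irreducibility and coprimeness express confinement and control the degrees \cite{kmmt,mase,hk}. Veselov and Willox \cite{vw} used a continuum limit to carry the Laurent phenomenon over to the Burchnall-Chaundy differential recurrence.

Less is known when a continuous variable is present. The entropy was defined in this setting in \cite{dv,viallet}, and is usually obtained by fitting a generating function to the first few degrees. Gubbiotti \cite{gub} did this for a list of five-point lattices which includes the lattice Sawada-Kotera equation of \cite{th}. Since a singular value can be taken with any multiplicity, there are infinitely many singularities to examine. Infinite families of patterns were established for some delay Painlev\'e equations by Stokes \cite{stokes} and by Gibbons, Stokes and Veselov \cite{gsv}.

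The work closest to ours is that of Marin and Carstea \cite{mc}, on the Sawada-Kotera lattice of order $2m$ of Adler and Postnikov \cite{ap}. They computed the patterns of simple zeros for $m=2,3$ and extrapolated a list of $m$ patterns for general $m$. Each pattern suggests a tau function, but they found that only one of these leads to a bilinear equation. They also predicted zero entropy from the express method, noting that neither that method nor a rigorous notion of confinement was established for such equations.

In this paper we treat all $m\ge2$ and all multiplicities. We first prove that the tau function is an irreducible polynomial in the initial data and their derivatives (Theorem~\ref{th:poly}). From its leading part we deduce that every singularity arising from data without poles is confined, provided the Taylor coefficients of high order are generic (Theorem~\ref{th:conf}). We then classify the confined patterns of length at most $2m+1$ (Theorem~\ref{th:class}). The $m$ patterns of \cite{mc} lie in this range, together with infinitely many others, and we explain why one of them is distinguished. Finally, we compute the degree of every iterate (Theorem~\ref{th:deg}) and prove that the entropy vanishes for all the differential-difference Sawada-Kotera equations of \cite{mc}, including the two modified ones (Theorem~\ref{th:mod}).

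\section{Singularity analysis}

We place the singularity at $t=0$ and work with formal Laurent series in $t$. A {\it solution} is a sequence of non-zero series $v_n$ satisfying the equation. An entry of order $p>0$, $-p<0$ or $0$ is written $0^p$, $\infty^p$ or $*$, and in the last case it is called {\it regular}. A singularity is {\it confined} if $v_n$ is regular for all large $n$.

Suppose that $v_n$ is regular for all large $|n|$, but not for all $n$. The string from the first to the last non-regular entry is then a {\it confined pattern}, and its number of entries is its {\it length}. After a shift of $n$ the first entry is $v_1$, and we record the pattern by
$$\Pi(\lambda)=\sum_{n\ge1}(\ord v_n)\,\lambda^{n-1}.$$
This is the polynomial used by the express method.

Our families of initial data are parametrized by free Taylor coefficients. A property holds for {\it generic} data if it holds whenever countably many given non-zero polynomials in these coefficients do not vanish. Such conditions can always be met simultaneously, even by convergent series: take the coefficients small and algebraically independent over the countable field of definition of the polynomials.

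We write $\C\{z_1,\dots,z_N\}$ for the ring of polynomials in the $z_i$ and all their derivatives. It has unique factorization. As in \cite{dv,viallet}, the initial functions and all their derivatives have degree one. The degree $d_n$ of an iterate is the larger of the degrees of its coprime numerator and denominator. Zero entropy means $(\log d_n)/n\to0$.

We shall need the following theorem of Fomin and Zelevinsky \cite[Theorem 1.2]{fz}. Let $\mathcal H\subset\Z^3$ be a non-empty set which is stable under increasing any coordinate, and in which each point has only finitely many points below it. Call $(i,j,k)\in\mathcal H$ initial if $(i-1,j-1,k-1)\notin\mathcal H$. Impose at all other points the cube recurrence
\begin{equation}\label{cube}
Y_{i,j,k}Y_{i-1,j-1,k-1}=b_1Y_{i-1,j,k}Y_{i,j-1,k-1}+b_2Y_{i,j-1,k}Y_{i-1,j,k-1}+b_3Y_{i,j,k-1}Y_{i-1,j-1,k}.
\end{equation}
Then each $Y_{i,j,k}$ is a Laurent polynomial in the initial entries, with coefficients in $\Z[b_1,b_2,b_3]$.

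\section{Sawada-Kotera type lattice equations}

We keep the names used in \cite{mc}. For $m\ge2$ the general equation (SKg) is
$$\dot v_n=v_n^2(v_{n+1}\cdots v_{n+m}-v_{n-1}\cdots v_{n-m})-v_n(v_{n+1}\cdots v_{n+m-1}-v_{n-1}\cdots v_{n-m+1}),$$
and SK1 is the case $m=2$. The two modifications of SK1 are (SK2)
$$\dot u_n=u_{n+1}u_n^3u_{n-1}(u_{n+2}u_{n+1}-u_{n-1}u_{n-2})-u_n^2(u_{n+1}-u_{n-1})$$
and (SK3)
$$\dot x_n=(x_n+1)\left(\frac{x_{n+2}x_n(x_{n+1}+1)^2}{x_{n+1}}-\frac{x_{n-2}x_n(x_{n-1}+1)^2}{x_{n-1}}+(2x_n+1)(x_{n+1}-x_{n-1})\right).$$
All of them are regarded as recurrences in $n$.

\subsection{First iterates of SK1}

Start SK1 from $v_{-1},v_0,v_1,v_2$ and write
$$v_n=\frac{\tau_n\tau_{n-3}}{\tau_{n-1}\tau_{n-2}},\qquad \tau_{-2}=\tau_{-1}=\tau_0=1.$$
Two steps of the recurrence give
\begin{gather*}
\tau_1=v_1,\qquad \tau_2=v_1v_2,\qquad \tau_3=\dot v_1+v_1v_2+v_0v_1(v_{-1}v_1-1),\\
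\tau_4=\tau_3+v_1^2\bigl(\dot v_2+v_1v_2(v_0v_2-1)\bigr).
\end{gather*}
These are polynomials. If $v_2$ has a simple zero, then among them only $\tau_2$ vanishes generically, whereas a simple zero of $v_1$ makes both $\tau_1$ and $\tau_2$ vanish. Provided that all later $\tau_n$ are regular, we obtain the two patterns of \cite{mc},
$$0^1\to\infty^1\to\infty^1\to0^1,\qquad\qquad 0^1\to*\to\infty^2\to*\to0^1.$$
So we must control the poles and the zeros of {\it all} the $\tau_n$. We now do this for arbitrary $m$.

\section{General case}

\subsection{Bilinear form}

With $H_n=v_nv_{n+1}\cdots v_{n+m}-v_{n+1}\cdots v_{n+m-1}$, SKg reads
\begin{equation}\label{skg}
\dot v_n/v_n=H_n-H_{n-m}.
\end{equation}
Let $\cP=\C\{v_{1-m},\dots,v_m\}$ and let $\cK$ be its fraction field. Equation (\ref{skg}) at $n=1$ can be solved rationally both for $v_{m+1}$ and for $v_{1-m}$. Hence the shift $T:v_n\mapsto v_{n+1}$ is an automorphism of $\cK$, and all $v_n$ are non-zero elements of $\cK$.

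Define $\tau_n$ for all $n\in\Z$ by
\begin{equation}\label{tau}
v_n=\frac{\tau_n\tau_{n-m-1}}{\tau_{n-1}\tau_{n-m}},\qquad \tau_{-m}=\dots=\tau_0=1.
\end{equation}
In particular
\begin{equation}\label{init}
\tau_j=v_1\cdots v_j,\qquad \tau_{-m-j}=v_0v_{-1}\cdots v_{1-j}\qquad(1\le j\le m).
\end{equation}
The reflection $J:v_n\mapsto v_{1-n}$, $t\mapsto-t$ preserves SKg. It is an automorphism of $\cP$, and $J\tau_n=\tau_{-m-n}$.

The products in $H_n$ telescope:
$$H_n=\frac{\tau_{n+m}\tau_{n-m-1}-\tau_{n+m-1}\tau_{n-m}}{\tau_n\tau_{n-1}}.$$
So (\ref{skg}) says exactly that $\beta_n=H_n-\partial_t\log(\tau_n/\tau_{n-1})$ has period $m$ in $n$. With $D_tf\cdot g=\dot fg-f\dot g$ we get
\begin{equation}\label{bil}
\tau_{n+m}\tau_{n-m-1}=\tau_{n+m-1}\tau_{n-m}+D_t\tau_n\cdot\tau_{n-1}+\beta_n\tau_n\tau_{n-1},
\end{equation}
where, for $1\le j\le m$,
\begin{equation}\label{beta}
\beta_j=\beta_{j-m}=H_{j-m}=(v_{j-m}\cdots v_0)\,\tau_j-(v_{j-m+1}\cdots v_0)\,\tau_{j-1}.
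\end{equation}
For $\beta_n=0$ this is the bilinear equation of \cite{hcb,ap}, up to the direction of time:
\begin{equation}\label{bil0}
\sigma_{n+m}\sigma_{n-m-1}=\sigma_{n+m-1}\sigma_{n-m}+D_t\sigma_n\cdot\sigma_{n-1}.
\end{equation}
A solution of (\ref{bil0}) by non-zero series gives a solution $v_n=\sigma_n\sigma_{n-m-1}/(\sigma_{n-1}\sigma_{n-m})$ of SKg. The corresponding $\tau_n$ is $\sigma_n$ times a Laurent monomial in $\sigma_{-m},\dots,\sigma_0$. Thus $\ord\tau_n=\ord\sigma_n$ whenever $\sigma_{-m},\dots,\sigma_0$ are regular.

\subsection{Test solutions}

Put $\sigma_{km+j}=S^j_k$ for $1\le j\le m$, and $S^0_k=S^m_{k-1}$. Then (\ref{bil0}) becomes $[S^j,S^{j-1}]=0$ for $1\le j\le m$, where
$$[X,Y]_k=D_tX_k\cdot Y_k-X_{k+1}Y_{k-1}+X_{k-1}Y_{k+1}$$
is antisymmetric. Let $\xi_k=k+2t$. For constants $\gamma,\gamma'$ we have
$$[\xi+\gamma,\xi+\gamma']=2(\gamma'-\gamma)-2(\gamma'-\gamma)=0.$$
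Hence $S^j=\xi+\gamma_j$ is a solution for arbitrary constants $\gamma_1,\dots,\gamma_m$.

Let $Z$ be a set of integers which are pairwise incongruent modulo $m$. Take $\gamma_j=-k$ if $km+j\in Z$, and $\gamma_j=1/2$ if $Z$ misses the class of $j$. We obtain a solution $\sigma^Z$ in which $\sigma_n$ has a simple zero for $n\in Z$ and is regular for all other $n$.

\subsection{Polynomiality and irreducibility}

Introduce the rings
$$\cB=\C\{v_{1-m},\dots,v_0\},\qquad \cA=\cB\{\tau_1,\dots,\tau_m\}\subset\cP,\qquad \cR=\cA[(v_{1-m}\cdots v_0)^{-1}].$$
Since $v_j=\tau_j/\tau_{j-1}$ for $1\le j\le m$, the functions $\tau_1,\dots,\tau_m$ and their derivatives are algebraically independent over $\cB$. So $\cA$ and $\cR$ have unique factorization. By (\ref{beta}), $\beta_n\in\cA$.

\medskip\noindent{\it Step 1: $\tau_n\in\cR$.}
We write (\ref{bil0}) as a limit of the cube recurrence, that is, of the discrete BKP equation from which SK1 was first derived \cite{th}. The idea of passing the Laurent property to a limit is borrowed from \cite{vw}.

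Adjoin indeterminates $g_1,\dots,g_m$ with $\dot g_j=\beta_jg_j$, and let $\cS=\cR[g_1^{\pm1},\dots,g_m^{\pm1}]$, with fraction field $\mathcal F$. Put $g_{n+m}=g_n$, $G_0=1$ and $G_n=g_nG_{n-1}$. Since
$$G_{n+m}G_{n-m-1}=G_{n+m-1}G_{n-m}=G_nG_{n-1},$$
the non-zero elements $\sigma_n=G_n\tau_n$ satisfy (\ref{bil0}). By (\ref{init}), $\sigma_{-2m},\dots,\sigma_0$ are units of $\cS$.

Let $E=\exp(\epsilon\partial_t)$, an automorphism of $\mathcal F[[\epsilon]]$ which preserves $\cS[[\epsilon]]$. Set $\sigma_p^\epsilon=\sigma_p$ for $-2m\le p\le0$, and for $p\ge1$ define $\sigma_p^\epsilon$ by
$$\sigma^\epsilon_p\sigma^\epsilon_{p-2m-1}=\sigma^\epsilon_{p-1}\sigma^\epsilon_{p-2m}
+\frac{(E\sigma^\epsilon_{p-m})(E^{-1}\sigma^\epsilon_{p-m-1})-(E^{-1}\sigma^\epsilon_{p-m})(E\sigma^\epsilon_{p-m-1})}{2\epsilon}.$$
At $\epsilon=0$ this is (\ref{bil0}) with $n=p-m$. By induction, $\sigma^\epsilon_p$ lies in $\mathcal F[[\epsilon]]$ and has constant term $\sigma_p\ne0$.

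The non-zero array
$$Y_{i,j,k}=E^{j-k}\sigma^\epsilon_{i+m(j+k)},\qquad i+m(j+k)\ge-2m,$$
satisfies (\ref{cube}) with $b_1=1$ and $b_3=-b_2=1/(2\epsilon)$. Its initial entries are those with $i+m(j+k)\le0$, and they are units of $\cS[[\epsilon]]$. By the Fomin-Zelevinsky theorem $\sigma^\epsilon_p\in\cS((\epsilon))$. Taking the constant term gives $\sigma_p\in\cS$ for $p\ge1$.

The sequence $\sigma_{-2m-p}$ satisfies (\ref{bil0}) with $\partial_t$ replaced by $-\partial_t$, so the same argument covers negative indices. Hence $\tau_n\in\cS\cap\cK=\cR$ for all $n$.

\medskip\noindent{\it Step 2: $\tau_n\in\cA$.}
Applying $J$ to Step 1 gives $\tau_n\in\cP[(v_1\cdots v_m)^{-1}]$. So the denominator of $\tau_n$ in $\cP$ contains no $v_i$ with $i\le0$. For these $i$ we have $v_i\cP\cap\cA=v_i\cA$, because $\tau_1,\dots,\tau_m$ and their derivatives stay algebraically independent modulo $v_i$. Therefore $\tau_n\in\cA$.

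Call initial data {\it admissible} if $v_{1-m},\dots,v_0,\tau_1,\dots,\tau_m$ are non-zero power series. All non-zero data without poles are admissible. Substituting admissible data in the polynomials $\tau_n$ gives power series which satisfy (\ref{bil}). If they are non-zero, they define a solution of SKg through (\ref{tau}). Conversely, the functions (\ref{tau}) of a solution with admissible data coincide with these series, because both obey (\ref{bil}) with the same starting values.

\medskip\noindent{\it Step 3: irreducibility.}
We shift the initial data by one step, as is done for discrete equations in \cite{kmmt}. The ring $T\cR$ is generated by $v_{2-m}^{\pm1},\dots,v_1^{\pm1}$, the products $T\tau_j=v_2\cdots v_{j+1}$ for $1\le j\le m$, and their derivatives. Equation (\ref{skg}) at $n=1$ reads
$$v_1\,T\tau_m-T\tau_{m-1}=\dot v_1/v_1+v_{1-m}\cdots v_1-v_{2-m}\cdots v_0.$$
It shows that $T\tau_m\in\cR[v_1^{-1}]$ and $v_{1-m}\in T\cR$. Hence
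$$\cR[v_1^{-1}]=(T\cR)[v_{1-m}^{-1}].$$
Moreover $\tau_n/T\tau_{n-1}$ is a power of $v_1$. Indeed, both sequences satisfy the first relation in (\ref{tau}), and for $1-m\le n\le1$ their ratio is $1$ or $v_1$.

We claim that $\tau_n$ is prime in $\cR$ for all $n\ge1$. This is clear for the generator $\tau_1=v_1$. Let $n\ge2$ and let $\tau_{n-1}$ be prime. Then $T\tau_{n-1}$ is prime in $T\cR$, so $\tau_n$ is a prime or a unit in $\cR[v_1^{-1}]$. Thus $\tau_n=\tau_1^ef$, where $e\ge0$ and $f$ is a prime or a unit of $\cR$.

For each $l\ge1$, evaluating $\sigma^{\{l\}}$ at $t=0$ gives a homomorphism $\cR\to\C$ which annihilates $\tau_l$ and no other $\tau_n$. The choice $l=1$ shows that $e=0$. The choice $l=n$ shows that $\tau_n$ is not a unit, which proves the claim, and also that $\tau_n$ divides no other $\tau_{n'}$.

For $n>m$ the $\tau_n$ therefore remain distinct primes in
$$\cR[(\tau_1\cdots\tau_m)^{-1}]=\cP[(v_{1-m}\cdots v_m)^{-1}].$$
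It remains to see that no initial $v_i$ divides them in $\cP$. Take $Z=\{i,\dots,m\}$ if $i\ge1$, and $Z=\{-2m,\dots,i-m-1\}$ if $i\le0$. By (\ref{init}), the initial data of $\sigma^Z$ have no poles and $v_i(0)=0$, while $\tau_n(0)\ne0$ for $n>m$. We have proved:

\begin{theorem}\label{th:poly}
For every $m\ge2$ and every $n\in\Z$, $\tau_n$ belongs to $\cA$. In particular it is a polynomial in $v_{1-m},\dots,v_m$ and their derivatives. For $n>m$ these polynomials are irreducible, pairwise coprime, and coprime to $v_{1-m},\dots,v_m$.
\end{theorem}

\begin{remark}
If the initial data are entire functions of $t$, then so is every $\tau_n$. This is the property which is assumed when a bilinear substitution is read off from a pattern.
\end{remark}

\subsection{Confinement for arbitrary multiplicities}

By Theorem~\ref{th:poly}, admissible data produce singularities only through zeros of the $\tau_n$. We now show that only finitely many $\tau_n$ vanish, however degenerate the low Taylor coefficients may be. For this we find a monomial of $\tau_n$ which involves only high derivatives and cannot be cancelled.

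Write $c_{j+km}=\partial_t^k\tau_j$ for $1\le j\le m$ and $k\ge0$, so that $\cA=\cB[c_1,c_2,\dots]$ and $\dot c_l=c_{l+m}$. Give $c_{j+km}$ the weight $j+k(m+1)$, and give $\cB$ the weight $0$. Then $\partial_t$ is the sum of a derivation acting on the $c_l$, which raises weights by $m+1$, and a derivation acting on $\cB$, which preserves them. By (\ref{beta}), $\beta_n$ has weight at most $m$.

For $n\ge-m$ write $n=s+(r-1)(m+1)$ with $1\le s\le m+1$ and $r\ge0$. Consider the Wronskian
$$\Delta_n=W(c_s,\dots,c_{s+r-1})=\det(c_{s+i+mk})_{0\le i,k<r},$$
which is $1$ if $r=0$. It is homogeneous, say of weight $w_n$.

In the term of $\Delta_n$ belonging to a permutation $\pi$, the sum of the squares of the indices is a constant plus $2m\sum_i i\pi(i)$. Only the order-reversing permutation minimizes this sum. So the antidiagonal monomial
$$\mu_n=\prod_{i=0}^{r-1}c_{s+i+m(r-1-i)}$$
has coefficient $\pm1$ in $\Delta_n$. All its indices are at least $r$.

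For $n\ge1$ we use Jacobi's identity
$$W(f,F,g)\,W(F)=D_tW(F,g)\cdot W(f,F)$$
with $F=(c_s,\dots,c_{s+r-2})$, $f=c_{s-1}$ and $g=c_{s+r-1}$. When $s=1$ we put $c_0=1$ and note that $W(1,c_1,\dots,c_l)=W(c_{m+1},\dots,c_{m+l})$. In all cases the result is
\begin{equation}\label{jac}
\Delta_{n+m}\Delta_{n-m-1}=D_t\Delta_n\cdot\Delta_{n-1}.
\end{equation}
Let $\omega_n=w_n-w_{n-1}-w_{n-m}+w_{n-m-1}$. Comparing weights in (\ref{jac}) gives $\omega_n+\dots+\omega_{n+m}=m+1$ for $n\ge1$. Since $\omega_1=\dots=\omega_m=1$, we get $\omega_n=1$ for all $n\ge1$. Summing $\omega_{n+1},\dots,\omega_{n+m-1}$ yields
\begin{equation}\label{wt}
w_{n+m-1}+w_{n-m}=w_n+w_{n-1}+m-1.
\end{equation}

We claim that
\begin{equation}\label{lead}
\tau_n=\Delta_n+\text{terms of lower weight}\qquad(n\ge-m).
\end{equation}
For $n\le m$ we have $\tau_n=\Delta_n$. Let $n\ge1$ and assume (\ref{lead}) for all indices below $n+m$. By (\ref{wt}) and the bound on $\beta_n$, the first and third terms on the right of (\ref{bil}) have weight at most $w_n+w_{n-1}+m$. The second term has the non-zero leading part (\ref{jac}), of weight $w_n+w_{n-1}+m+1$. Leading parts multiply, so $\tau_{n+m}$ has leading part $\Delta_{n+m}$. This proves (\ref{lead}).

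Now fix non-zero power series $v_{1-m},\dots,v_0$ and the Taylor coefficients of $\tau_1,\dots,\tau_m$ of order less than $K$. At $t=0$ this fixes the generators of $\cB$ and $c_1,\dots,c_{mK}$, while the other $c_l$ are free.

Let $n>m(m+1)K$. Then $r>mK$, so $\mu_n$ contains only free variables. A monomial $\mu_n\mu'$, with $\mu'\ne1$ a monomial in $c_1,\dots,c_{mK}$, has weight greater than $w_n$ and does not occur in $\tau_n$. Hence $\mu_n$ still has coefficient $\pm1$ in $\tau_n(0)$, and $\tau_n(0)\ne0$ generically.

We must also check that the earlier $\tau_n(t)$, $n\ge1$, are not identically zero. Write $\tau_j=p_j+t^Kz_j$, with $p_j$ the prescribed polynomials. By (\ref{lead}), $\tau_n$ is a non-zero differential polynomial in $z_1,\dots,z_m$ over $\C((t))$. Let $N$ be its order, and take the $z_j$ to be polynomials in $t$ of degree $N$. Their derivatives up to order $N$ are related to their coefficients by an invertible triangular linear map over $\C((t))$. So $\tau_n(t)$ is a non-zero polynomial in these coefficients, and it is non-zero for generic data. Together with (\ref{tau}) this gives:

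\begin{theorem}\label{th:conf}
Let $K\ge0$. Prescribe arbitrary non-zero power series $v_{1-m},\dots,v_0$, and arbitrary Taylor coefficients of order less than $K$ for the products $v_1\cdots v_j$, $1\le j\le m$. For generic values of the remaining coefficients of these products, the iterates $v_n$, $n\ge1$, exist, and $v_n$ is regular for all
$$n>(m+1)(mK+1).$$
\end{theorem}

Any finite set of Taylor coefficients of non-zero power series $v_1,\dots,v_m$ can be fixed by taking $K$ large. So the theorem covers simultaneous zeros of any multiplicities in all $2m$ initial functions. It also covers any finite number of further coincidences among their Taylor coefficients.

\begin{remark}
Neither hypothesis can be dropped. If all initial functions have simple poles, the two longest products in (\ref{skg}) must balance, and every $v_n$ has a simple pole. As for genericity, let $\phi$ solve
\begin{equation}\label{lin}
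\dot\phi_k=\phi_{k+1}-\phi_{k-1},
\end{equation}
which is the equation $[\phi,1]=0$. Then $S^1=\dots=S^{m-1}=\phi$, $S^m=1$ solves (\ref{bil0}). Take $\phi_k(0)=1$ for $k<0$ and $\phi_k(0)=0$ for $k\ge0$. The data are admissible and $\ord\phi_k=k+1$ for $k\ge0$. Thus $v_{km+1}=\phi_k/\phi_{k-1}$ vanishes for every $k\ge0$.
\end{remark}

\subsection{Patterns and tau functions}

Consider a confined pattern beginning at $v_1$. If we normalize the tau function far to the left, Theorem~\ref{th:poly} shows that it consists of power series, and these are regular for $n\le0$. Passing to the normalization (\ref{tau}) multiplies them by regular factors. So the data are admissible, and $a_n=\ord\tau_n\ge0$, with $a_n=0$ for $n\le0$ and $a_1\ge1$.

Next, $a_n=0$ for large $n$. Indeed, $\partial_t\log(\tau_n/\tau_{n-1})=H_n-\beta_n$ has no pole for large $n$, so $a_n$ is eventually a constant $a\ge0$. Let $\tau'_n$ be the tau function normalized far to the right. Then $\ord(\tau_n/\tau'_n)=a$ for $m+1$ consecutive $n$, and hence for all $n$ by (\ref{tau}). Since $\tau'_0$ is a power series, $a=-\ord\tau'_0\le0$. Therefore
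\begin{equation}\label{Pi}
\Pi(\lambda)=(1-\lambda)(1-\lambda^m)A(\lambda),\qquad A(\lambda)=\sum_{n\ge1}a_n\lambda^{n-1},
\end{equation}
where $A$ is a polynomial. The length of the pattern is $\deg A+m+2$.

Suppose that the length is at most $2m+1$, that is, $a_n=0$ for $n>m$. If $a_m\ge1$, then (\ref{bil}) at $t=0$, with $n=1$ and $n=m+1$, gives
$$\tau_{m+1}(0)=\dot\tau_1(0),\qquad \tau_{2m+1}(0)=-\tau_{m+1}(0)\,\dot\tau_m(0).$$
The left sides are non-zero, so $a_1=a_m=1$.

We now show that there is no other restriction. Given $a_1,\dots,a_m$, consider the data $\tau_j=t^{a_j}z_j$, with $z_1,\dots,z_m$ and $v_{1-m},\dots,v_0$ free power series. By Theorem~\ref{th:poly}, each $\tau_n(0)$ is a polynomial in their coefficients. It suffices to find one solution of (\ref{bil0}) such that
$$\ord\sigma_j\ge a_j\quad(1\le j\le m),\qquad \sigma_n(0)\ne0\quad\text{for all other }n.$$
For then none of the polynomials $\tau_n(0)$, $n\notin\{1,\dots,m\}$, is zero, and generic data have exactly the required orders. Fix an integer $N\ge\max(2,a_1,\dots,a_m)$ and a transcendental number $\kappa$. Note that $\phi_0$ and $\phi_1$ can be chosen freely in (\ref{lin}) and determine all other $\phi_k$.

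\medskip\noindent{\it The case $a_m=0$.}
Take $S^1=\dots=S^{m-1}=\phi$ and $S^m=1$, with $\phi_0=t^N$ and $\phi_1=e^{\kappa t}$. For $k\ne0$, $\phi_k(0)$ is a polynomial in $\kappa$ with integer coefficients and with leading term $\pm\kappa^{|k|-1}$. So it is non-zero.

\medskip\noindent{\it The case $a_1=a_m=1$.}
For a solution $\phi$ of (\ref{lin}) define the Moutard-type transform
$$\Phi_k=(\xi_k-1)\phi_{k+1}-(\xi_k+1)\phi_k.$$
Then $[\Phi,\xi]=0$, because $D_t\Phi_k\cdot\xi_k$ and $\Phi_{k+1}\xi_{k-1}-\Phi_{k-1}\xi_{k+1}$ are both equal to
$$\xi_k(\xi_k-1)\phi_{k+2}-(\xi_k+2)(\xi_k-1)\phi_{k+1}-(\xi_k-2)(\xi_k+1)\phi_k+\xi_k(\xi_k+1)\phi_{k-1}.$$
So $S^1=S^m=\xi$, with $S^j=\Phi$ for $1<j<m$, is a solution. Choose
$$\phi_0=(2t-1)e^{\kappa t}-t^N,\qquad \phi_1=(2t+1)e^{\kappa t}.$$
Then $\Phi_0=(2t+1)t^N$. The value $\phi_k(0)$ is an integer polynomial in $\kappa$, of degree $k-1$ for $k\ge1$ and of degree $-k$ for $k\le0$. Hence $\Phi_k(0)=(k-1)\phi_{k+1}(0)-(k+1)\phi_k(0)$ has degree $|k|$ for $|k|\ge2$, while $\Phi_{\pm1}(0)=\mp2$. All these values are non-zero, as required.

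\begin{theorem}\label{th:class}
Every confined pattern of SKg has the form (\ref{Pi}), where $A$ is a polynomial with non-negative integer coefficients. The confined patterns of length at most $2m+1$ are exactly those with
$$A=a_1+a_2\lambda+\dots+a_m\lambda^{m-1},\qquad a_1\ge1,\quad a_2,\dots,a_m\ge0,$$
where either $a_m=0$ or $a_1=a_m=1$.
\end{theorem}

The patterns of \cite{mc} are those with $A=1+\lambda+\dots+\lambda^{k-1}$, $1\le k\le m$. The proof shows that they arise from a generic simple zero of $v_{m+1-k}$, for every $m$. Taking $A=a_1$ shows that a multiple zero of $v_m$ does not lengthen the pattern. For $m=3$, the choice $A=1+\lambda^2$ gives the new pattern
$$0^1\to\infty^1\to0^1\to\infty^2\to0^1\to\infty^1\to0^1.$$

\begin{remark}
We can now say why only one tau function is the right one. Starting from regular initial data, a singularity to the right appears only on a hypersurface $\tau_n=0$, $n>m$. This hypersurface is irreducible, and the solution $\sigma^{\{n\}}$ shows that neither $\dot\tau_n$ nor any other $\tau_{n'}$ vanishes identically on it. So $A=1$ is the only pattern of codimension one.

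The $k$-th pattern of \cite{mc} suggests the substitution $v_n=f_nf_{n-m-k}/(f_{n-k}f_{n-m})$. Apply it to a solution with $A=1$, with $f_n$ regular for $n\le0$. The orders of the $f_n$ then have generating function $(1-\lambda)/(1-\lambda^k)$. For $k\ge2$ this means that infinitely many $f_n$ have a pole.
\end{remark}

\section{Express method and exact degrees}

We use two gradings of $\cP$. In the first, $\partial_t^kv_i$ has degree $1$, as in Section 2. In the second it has degree $k+1$. For either grading put $\delta(f/g)=\deg f-\deg g$, so that $\delta(\dot f/f)\le1$.

Suppose that $v_{n-m},\dots,v_{n+m-1}$ all have $\delta=1$. In (\ref{skg}) the product $v_{n-m}\cdots v_n$ has $\delta=m+1$, and all terms other than the two longest products have $\delta\le m-1$. Hence $\delta(v_n\cdots v_{n+m})=m+1$, and $\delta(v_{n+m})=1$. By induction, $\delta(v_n)=1$ for all $n\ge1-m$.

By Theorem~\ref{th:poly}, $\tau_n$ is a polynomial. In both gradings its degree $y_n$ therefore satisfies
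\begin{equation}\label{rec}
y_n-y_{n-1}-y_{n-m}+y_{n-m-1}=1\quad(n\ge1),\qquad y_{-m}=\dots=y_0=0.
\end{equation}
Thus $y_n-y_{n-1}=\lceil n/m\rceil$.

For $m<n\le2m$ we have $v_n=\tau_n/(\tau_{n-1}v_{n-m})$, and for $n>2m$ we use (\ref{tau}). In both cases the fraction is in lowest terms by Theorem~\ref{th:poly}. Since $\delta(v_n)=1$, the degree $d_n$ is that of the numerator.

Finally, let the initial data be $v_i=p_i/q$, with $p_i$ and $q$ polynomials in $t$ of degree at most $d$. Then $q^{k+1}\partial_t^kv_i$ is a polynomial of degree at most $(k+1)d$. The second grading shows that multiplication by $q^{d_n}$ turns the numerator and the denominator of $v_n$ into polynomials of degree at most $d\,d_n$. We arrive at:

\begin{theorem}\label{th:deg}
Let $y_n=\sum_{i=1}^n\lceil i/m\rceil$. The degree of the iterate $v_n$ of SKg is
$$d_n=2n-m\quad(m<n\le2m),\qquad d_n=y_n+y_{n-m-1}\quad(n>2m).$$
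In particular $d_n=n(n-1)/m+O(1)$, and the algebraic entropy is zero for every $m\ge2$. If a solution has rational initial data whose numerators and common denominator have degree at most $d$, then $v_n$ has degree at most $d\,d_n$ in $t$.
\end{theorem}

For SK1 this gives $d_3=4$, $d_4=6$ and $d_n=1+n(n-1)/2$ for $n\ge5$. The resulting values $4,6,11,16,22,29,\dots,92$ agree with those computed in \cite[eq.~(83)]{gub}.

\begin{remark}
The characteristic polynomial of (\ref{rec}) is $(1-\lambda)(1-\lambda^m)$, the express polynomial of the pattern of codimension one. This justifies the express method for SKg. The other patterns must be used with care. By (\ref{Pi}) their only positive root is $1$, but they may have roots off the unit circle, as $A=2+\lambda$ does for $m\ge3$.
\end{remark}

\subsection{SK2 and SK3 equations}

Suppose that a solution of SK1 lies in a field of rational functions, with a derivation $\partial_t$ such that $q\partial_t$ maps polynomials to polynomials and raises degrees by a bounded amount, for some polynomial $q\ne0$. Enlarging $q$, we may assume that it is a common denominator of the four initial functions. Their $k$-th derivatives are then polynomials of degree $O(k+1)$ divided by $q^{2k+1}$. By the second grading, $v_n$ has degree $O(n^2)$ in this field.

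If $u_n$ solves SK2, then $v_n=u_nu_{n+1}$ solves SK1 \cite[Table 1]{ap}. From $u_{n+1}=v_n/u_n$ we see that $u_n$ has degree $O(n^3)$.

For SK3 we use two substitutions of Adler \cite[eqs.~(41)--(43)]{adler}. By virtue of the lattice
\begin{equation}\label{schw}
\dot U_n=\frac{(U_{n+1}-U_n)(U_n-U_{n-1})(U_{n+2}-U_{n-2})}{(U_{n+2}-U_{n-1})(U_{n+1}-U_{n-2})},
\end{equation}
the quantities
\begin{equation}\label{miura}
v_n=\frac{U_n-U_{n+1}}{U_{n+2}-U_{n-1}},\qquad
x_n=-\frac{(U_{n+1}-U_{n-1})(U_n-U_{n-2})}{(U_{n+1}-U_{n-2})(U_n-U_{n-1})}
\end{equation}
satisfy SK1 and SK3, respectively.

Let $x_n$ be the solution of SK3 with indeterminate initial data, and adjoin three further indeterminates $U_0,U_1,U_2$. The cross-ratios $x_n$ differ from $0$ and $-1$, so (\ref{miura}) defines all $U_n$, and any four consecutive ones are distinct. They are finite, because $U_0,U_1,U_2$ are indeterminates. Define $\dot U_0,\dot U_1,\dot U_2$ by (\ref{schw}).

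Let $e_n$ be the difference of the two sides of (\ref{schw}). Since $x_n$ solves SK3, Adler's identity gives
$$\sum_{k=n-2}^{n+1}\frac{\partial x_n}{\partial U_k}\,e_k=0,$$
and the two outer coefficients are non-zero. From $e_0=e_1=e_2=0$ it follows that $e_n=0$ for all $n$. So $v_n$ solves SK1 in a field of the kind considered above, and it has degree $O(n^2)$.

The recurrence
$$U_{n+2}=U_{n-1}+(U_n-U_{n+1})/v_n$$
is linear, and the degree of a product of its transfer matrices is at most the sum of their degrees. Hence $U_n$, and with it $x_n$, has degree $O(n^3)$.

\begin{theorem}\label{th:mod}
The iterates of SK2 and SK3 have degree $O(n^3)$. Both equations have zero algebraic entropy.
\end{theorem}

\section{Conclusions}

The singularities and the degree growth of the Sawada-Kotera lattice of any order are governed by a single sequence of irreducible differential polynomials. Patterns proliferate because several of these polynomials can vanish together, with various multiplicities, and no further tau function is needed to describe them. Their Wronskian leading part forces confinement, and their degrees give the entropy.

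Some questions remain open. Patterns longer than $2m+1$ satisfy (\ref{Pi}), but we have not classified them, and we do not claim that the bound in Theorem~\ref{th:conf} is sharp. For SK2 and SK3 the cubic bound settles the entropy but does not give the exact degrees. The method needs only a limit of a Laurent recurrence, a few explicit solutions and a determinantal leading part, so it is natural to try it on the two-parameter family of \cite{hcb,ap}.

\begin{thebibliography}{99}

\bibitem{grp} B. Grammaticos, A. Ramani, V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, Phys. Rev. Lett. 67 (1991) 1825.

\bibitem{hv} J. Hietarinta, C.-M. Viallet, Singularity confinement and chaos in discrete systems, Phys. Rev. Lett. 81 (1998) 325.

\bibitem{bv} M. P. Bellon, C.-M. Viallet, Algebraic entropy, Commun. Math. Phys. 204 (1999) 425.

\bibitem{halburd} R. G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc. R. Soc. A 473 (2017) 20160831.

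\bibitem{express} A. Ramani, B. Grammaticos, R. Willox, T. Mase, Calculating algebraic entropies: an express method, J. Phys. A 50 (2017) 185203.

\bibitem{fz} S. Fomin, A. Zelevinsky, The Laurent phenomenon, Adv. Appl. Math. 28 (2002) 119; arXiv:math/0104241.

\bibitem{kmmt} M. Kanki, J. Mada, T. Mase, T. Tokihiro, Irreducibility and co-primeness as an integrability criterion for discrete equations, arXiv:1405.2229.

\bibitem{mase} T. Mase, Investigation into the role of the Laurent property in integrability, arXiv:1505.01722.

\bibitem{hk} K. Hamad, P. H. van der Kamp, From discrete integrable equations to Laurent recurrences, arXiv:1412.5712.

\bibitem{vw} A. P. Veselov, R. Willox, Burchnall-Chaundy polynomials and the Laurent phenomenon, arXiv:1407.7394.

\bibitem{dv} D. K. Demskoi, C.-M. Viallet, Algebraic entropy for semi-discrete equations, J. Phys. A 45 (2012) 352001.

\bibitem{viallet} C.-M. Viallet, Algebraic entropy for differential-delay equations, arXiv:1408.6161.

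\bibitem{gub} G. Gubbiotti, Algebraic entropy of a class of five-point differential-difference equations, arXiv:1903.03745.

\bibitem{th} S. Tsujimoto, R. Hirota, Pfaffian representation of solutions to the discrete BKP hierarchy in bilinear form, J. Phys. Soc. Japan 65 (1996) 2797.

\bibitem{stokes} A. Stokes, Singularity confinement in delay-differential Painlev\'e equations, arXiv:2006.03392.

\bibitem{gsv} J. Gibbons, A. Stokes, A. P. Veselov, Delay Painlev\'e-I equation, associated polynomials and Masur-Veech volumes, arXiv:2401.08343.

\bibitem{mc} A. Marin, A. S. Carstea, Singularity confinement and proliferation of tau functions for a general differential-difference Sawada-Kotera equation, arXiv:2503.02364.

\bibitem{ap} V. E. Adler, V. V. Postnikov, Differential-difference equations associated with the fractional Lax operators, J. Phys. A 44 (2011) 415203; arXiv:1107.2305.

\bibitem{hcb} X.-B. Hu, P. A. Clarkson, R. Bullough, New integrable differential-difference systems, J. Phys. A 30 (1997) L669.

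\bibitem{adler} V. E. Adler, Integrable M\"obius invariant evolutionary lattices of second order, arXiv:1605.00018.

\end{thebibliography}

\end{document}
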